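\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true,linkcolor=cyan,citecolor=cyan,urlcolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\CD}{\mathrm{CD}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Wasserstein contractivity for the porous medium equation]{The exact range of $p$-Wasserstein contractivity for the porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Otto proved that the porous medium equation $\partial_tf=\Delta f^m$ contracts the $2$-Wasserstein distance. V\'azquez proved that in dimension $d\ge2$ it does not contract the $p$-Wasserstein distance for large $p$. We determine all the exponents for which contraction holds, for both slow and fast diffusion. For $1<p<\infty$ the necessary and sufficient condition is
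$$(d-1)(m-1)^2(p-2)^2\le 4(p-1)\big(1+d(m-1)\big),$$
while $p=1$ and $p=\infty$ are admissible only for the heat equation.

On a closed weighted manifold, we prove that $p$-Wasserstein contractivity is equivalent to the curvature-dimension condition $\CD(0,N)$, for an explicit $N$ depending on $m$ and $p$. We also characterize the contracted costs among smooth uniformly convex costs with bounded Hessian.
\end{abstract}

\keywords{Porous medium equation, fast diffusion, Wasserstein distance, contractivity, Hamilton--Jacobi equation, curvature-dimension condition.}

\maketitle

\section{Introduction}

The subject of this paper is the nonlinear diffusion equation
\begin{equation}\label{PME}
\partial_t f=\Delta f^m\qquad\text{in }\R^d,
\end{equation}
called the porous medium equation if $m>1$ and the fast diffusion equation if $m<1$. It is the basic model for diffusion at a rate that depends on the density. We take $m>\max(0,1-\frac2d)$, so that mass is conserved, and we write $f_t$ for the solution with initial datum $f$. Given two probability densities and a cost $c\ge0$, set
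$$
\T_c(f,g):=\inf_{\Pi\in\Gamma(f,g)}\iint c(x,y)\,d\Pi(x,y),
$$
where $\Gamma(f,g)$ is the set of couplings of $f$ and $g$. The choice $c=|x-y|^p$ gives $W_p^p$, and $W_\infty$ is the least $\delta$ such that some coupling is concentrated on $\{|x-y|\le\delta\}$. We say that the equation \emph{contracts} $W_p$ if
$$
W_p(f_t,g_t)\le W_p(f,g)\qquad\text{for all probability densities }f,g\text{ and all }t\ge0,
$$
and likewise for $\T_c$.

Contraction is classical in three cases. For $m=1$ it holds for every $p$, because the solution is a convolution. For $d=1$ it also holds for every $p$, see \cite{CGT,Vaz05}. For $p=2$ it holds under McCann's condition $m\ge1-\frac1d$ \cite{McCann,Otto,CMV}, and this condition is necessary \cite{BC}. On the other hand, V\'azquez \cite{Vaz05} used focusing solutions to show that for $m>1$ and $d\ge2$ contraction fails when $p$ is large or infinite. This left open the problem of finding the admissible values of $p$. We know of no earlier positive result with $d\ge2$, $m\neq1$ and $p\ne2$.

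Our first theorem solves this problem.

\begin{theorem}\label{thm:euclid}
Let $d\ge2$, $m>1-\frac2d$ and $1\le p\le\infty$. Equation \eqref{PME} contracts $W_p$ if and only if
\begin{equation}\label{eq:range}
(d-1)(m-1)^2\Big(1-\frac2p\Big)^2\le\frac4p\Big(1-\frac1p\Big)\big(1+d(m-1)\big).
\end{equation}
If \eqref{eq:range} fails, there are smooth compactly supported probability densities $f,g$ such that $W_p(f_t,g_t)>W_p(f,g)$ for all small $t>0$.
\end{theorem}

{\bf Remark.} No $p$ is admissible if $m<1-\frac1d$. If $m\ge1-\frac1d$, condition \eqref{eq:range} reads
$$
\Big(1-\frac2p\Big)^2\le\frac{1+d(m-1)}{m\,\big(1+(d-1)(m-1)\big)} .
$$
This is a closed interval whose endpoints are H\"older conjugate. It tends to $[1,\infty]$ as $m\to1$, and it shrinks to $\{2\}$ as $m\to1-\frac1d$ or $m\to\infty$. For $m=d=2$ it is $[8-4\sqrt3,\,8+4\sqrt3]$.

One consequence concerns the Barenblatt solution $B_t(x)=t^{-d\beta}B_1(t^{-\beta}x)$ issued from $\delta_0$, where $\beta:=(2+d(m-1))^{-1}$.

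\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm:euclid}, let $p<\infty$ satisfy \eqref{eq:range}. Then the rescaled solution $\tilde f_t(x):=t^{d\beta}f_t(t^\beta x)$ obeys
$$
W_p(\tilde f_t,B_1)\le t^{-\beta}\Big(\int|x|^pf\,dx\Big)^{1/p}\qquad\text{for all }t>0 .
$$
\end{corollary}

The second theorem gives \eqref{eq:range} a geometric meaning. Let $M$ be a closed connected Riemannian manifold of dimension $d\ge2$, with reference measure $\mu=e^{-V}\mathrm{vol}$, $V\in C^\infty(M)$. We use the notation
$$
\dv_V\xi:=\dv\xi-\nabla V\cdot\xi,\qquad L:=\dv_V\nabla,\qquad \Ric_V:=\Ric+D^2V .
$$
Densities are taken with respect to $\mu$, the distance $W_p$ is built on the Riemannian distance, and \eqref{PME} becomes
\begin{equation}\label{PMEM}
\partial_tf=L f^m .
\end{equation}
For $N<0$ or $d<N\le\infty$, the curvature-dimension condition $\CD(0,N)$ is the inequality
$$
\Ric_V\ge\frac{\nabla V\otimes\nabla V}{N-d}.
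$$
For $N=d$ it means that $V$ is constant and $\Ric\ge0$. For $1<N<d$ it never holds.

\begin{theorem}\label{thm:manifold}
Let $m>0$ and $1<p<\infty$. Define $\theta>-1$ and $N\in(-\infty,0)\cup(1,\infty]$ by
\begin{equation}\label{eq:theta}
\frac1{N-1}=\theta:=\frac{(m-1)^2p^2}{4m(p-1)}-(m-1).
\end{equation}
Then \eqref{PMEM} contracts $W_p$ if and only if $(M,\mu)$ satisfies $\CD(0,N)$.

If $m\ne1$, then \eqref{PMEM} contracts neither $W_1$ nor $W_\infty$.
\end{theorem}

For $1<p<\infty$, condition \eqref{eq:range} says exactly that $\R^d$ satisfies $\CD(0,N)$. For example, $m=2$ and $p=8$ give $N=8$, so $\partial_tf=\Delta f^2$ contracts $W_8$ precisely in dimensions $d\le8$.

Two cases of Theorem \ref{thm:manifold} are familiar. For $m=1$ we get $N=\infty$ for every $p$, as in the theorem of von Renesse and Sturm \cite{vRS}. For $p=2$ we get $N=\frac1{1-m}$, the relation between dimension and nonlinear diffusion studied in \cite{Sturm,OW,OT,AMS}. The dependence of $N$ on $p$ contrasts with the definition of $\CD$ by displacement convexity, which does not depend on the transport exponent \cite{ACMCS}. A dimension depending on $p$ does appear in Kuwada's estimates for two heat flows at different times \cite{Kuwada}.

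The third theorem treats costs that need not be radial or homogeneous.

\begin{theorem}\label{thm:cost}
Let $d\ge2$ and $m>1-\frac2d$. Let $\ell\in C^\infty(\R^d)$ satisfy $\ell\ge\ell(0)=0$ and $\Lambda^{-1}\Id\le D^2\ell\le\Lambda\,\Id$ for some $\Lambda\geq1$, and set $c(x,y)=\ell(y-x)$. Then \eqref{PME} contracts $\T_c$ if and only if
\begin{equation}\label{eq:cost}
|m-1|\sqrt{\tr\big(D^2\ell(z)\big)\,\tr\big(D^2\ell(z)^{-1}\big)}\le2+d(m-1)\qquad\text{for all }z\in\R^d .
\end{equation}
\end{theorem}

For $\ell=\frac12|z|^2$ this is McCann's condition. In general it bounds the anisotropy of the Hessian of the cost.

Our method comes from the work of Caja-Lopez, Delgadino, Gualdani and Taskovic on the Landau equation \cite[Sections 5 and 6]{CDGT}. They use Hamilton--Jacobi duality to write the time derivative of $W_2^2$ as the integral of a Bochner-type expression along the geodesic joining the two solutions. For soft potentials this expression contains a term with no sign. They absorb its second derivatives into the dissipation, by Young's inequality in an adapted frame. We follow the same steps with a non-quadratic Hamiltonian. Here the term with no sign is the product of a Laplacian and a $q$-Laplacian, $q=\frac p{p-1}$. Equality in the absorption step can be realized at any point, which is why the resulting condition is also necessary.

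Geodesics are not smooth in general. To prove contraction we therefore perform the computation on smooth, almost minimizing curves, as Otto and Westdickenberg \cite{OW} and Daneri and Savar\'e \cite{DS} did for $p=2$. The strategy of deducing a pointwise condition from contraction was used for $p=2$ by Bolley and Carrillo \cite{BC}.

\noindent\textbf{Organization of the paper.} Section \ref{sec:diss} derives the dissipation identity, and Section \ref{sec:sign} determines when the dissipation is nonnegative. Section \ref{sec:contr} proves contraction on closed manifolds. Section \ref{sec:fail} constructs the counterexamples and completes the proof of Theorem \ref{thm:manifold}. Theorems \ref{thm:euclid} and \ref{thm:cost} and Corollary \ref{cor} are proved in Section \ref{sec:euclid}.

\section{The dissipation of a transport cost}\label{sec:diss}

From now on $d\ge2$, and $M$ is either a closed weighted manifold with $m>0$, or $\R^d$ with $V=0$ and $m>1-\frac2d$. Integrals over $M$ are taken with respect to $\mu$. We use the following standard facts, see \cite{LSU,Vaz07,Vaz06,HP}.

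\begin{itemize}
\item[(F1)] On a closed manifold, a smooth positive datum has a unique global smooth solution. It stays between the minimum and the maximum of the datum, and depends smoothly on parameters in the datum. These solutions conserve mass and contract the $L^1$ distance, so the flow extends by continuity to all nonnegative $L^1$ data.
\item[(F2)] On $\R^d$, the flow is a mass preserving contraction semigroup on nonnegative $L^1$ functions. A solution with datum in $C_c^\infty$ that starts below a bounded, smooth, positive solution stays below it.
\item[(F3)] In both cases a bounded datum $f\in L^1$ gives a bounded distributional solution in $C([0,\infty);L^1)$. Hence, if $\phi$ is smooth and constant outside a compact set,
$$\frac d{dt}\Big|_{t=0^+}\int\phi f_t=\int f^mL\phi .$$
\end{itemize}

We consider convex superlinear Hamiltonians $h\ge h(0)=0$ on $TM$ of two types:
\begin{itemize}
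\item[(R)] $h(\zeta)=F(\frac12|\zeta|^2)$ is radial;
\item[(E)] $M$ is $\R^d$ or a flat torus, $V=0$, and $h$ is a function of $\zeta\in\R^d$.
\end{itemize}
We call $h$ \emph{regular} if it is smooth (with $F$ smooth on $[0,\infty)$ in case (R)) and $\Lambda^{-1}\Id\le D^2h\le\Lambda\,\Id$ for some $\Lambda$. Let $\ell\ge0$ be the Legendre transform of $h$. For $a>0$ we define the cost
$$
c_a(x,y):=\min\{a\,\ell(v):\ \exp_x(av)=y\},\qquad c:=c_1 .
$$
By Jensen's inequality, every $C^1$ curve satisfies
\begin{equation}\label{eq:jensen}
c_a(\gamma_0,\gamma_a)\le\int_0^a\ell(\dot\gamma_s)\,ds .
\end{equation}
The Hamiltonian $h=\frac1q|\zeta|^q$, with $q=\frac p{p-1}$, is smooth away from $\zeta=0$ and gives $c_a=\frac1p\,a^{1-p}\dist^p$.

To a smooth function $u$ we associate
$$
\xi:=\nabla h(\nabla u),\qquad S:=D^2h(\nabla u),\qquad H:=D^2u ,
$$
where $h$ is differentiated along the fibres of $TM$. Note that $\dv_V\xi=\tr(SH)-\nabla V\cdot\xi$. The quantity that governs contraction is
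\begin{equation}\label{eq:B}
\B[u]:=\tr(HSH)+\Ric_V(\xi,\nabla u)+(m-1)\,Lu\,\dv_V\xi .
\end{equation}

\begin{lemma}\label{lem:identity}
Let $U\subset M$ be open and $u\in C^\infty(U)$, and let $h$ be smooth near the values of $\nabla u$. Let $\rho_s\ge0$, for $s$ in an open interval, be supported in a fixed compact subset of $U$, with $\rho$ and $\rho^m$ smooth in $(s,x)$. At any $s$ for which $\partial_s\rho+\dv_V(\rho\xi)=0$, we have
$$
\int\partial_s(\rho^m)\,Lu-\int\rho^m\,L\big(h(\nabla u)\big)=-\int\rho^m\,\B[u].
$$
\end{lemma}

\begin{proof}
Where $\rho>0$, the chain rule gives
$$
\partial_s(\rho^m)=-\dv_V(\rho^m\xi)-(m-1)\rho^m\dv_V\xi .
$$
Where $\rho=0$ both sides vanish, since $\rho^m$ has a minimum there. After an integration by parts, the left hand side in the statement equals
$$
-\int\rho^m\Big[L\big(h(\nabla u)\big)-\xi\cdot\nabla Lu+(m-1)Lu\,\dv_V\xi\Big].
$$
It remains to check that
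$$
L\big(h(\nabla u)\big)-\xi\cdot\nabla Lu=\tr(HSH)+\Ric_V(\xi,\nabla u).
$$
In case (E) this is the chain rule. In case (R) we have $\xi=F'\nabla u$ and $S=F'\,\Id+F''\,\nabla u\otimes\nabla u$, and Bochner's formula yields
$$
L\big(h(\nabla u)\big)=F'\Big(\nabla u\cdot\nabla Lu+|H|^2+\Ric_V(\nabla u,\nabla u)\Big)+F''\,|H\nabla u|^2 .
$$
This is the claim, because $\tr(HSH)=F'|H|^2+F''|H\nabla u|^2$.
\end{proof}

\emph{The formal computation.} Suppose that the geodesic from $f$ to $g$ is smooth. It is then described by the system
$$
\partial_s\rho+\dv_V(\rho\xi)=0,\qquad\partial_su+h(\nabla u)=0,\qquad\rho_0=f,\quad\rho_1=g,
$$
and $\T_c(f,g)=\int u_1g-\int u_0f$. Proceeding as in \cite{CDGT} and using Lemma \ref{lem:identity}, we expect
$$
\frac d{dt}\Big|_{t=0}\T_c(f_t,g_t)=\int g^mLu_1-\int f^mLu_0=\int_0^1\frac d{ds}\int\rho^mLu\;ds=-\int_0^1\!\!\int\rho^m\,\B[u]\;ds .
$$
So contraction should be equivalent to $\B\ge0$. The two implications are proved in Propositions \ref{prop:contr} and \ref{prop:expand}, without assuming that geodesics are smooth.

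\section{The sign of the dissipation}\label{sec:sign}

We begin with case (R). Write $\nabla h(\zeta)=\sigma(|\zeta|)\,\zeta$ and $\lambda(r):=1+r\sigma'(r)/\sigma(r)$, so that
$$
D^2h(\zeta)=\sigma\big(\Id+(\lambda-1)\,e_1\otimes e_1\big),\qquad e_1:=\zeta/|\zeta| .
$$
If $h$ is regular and $\zeta=0$, then $\lambda=1$ and $e_1$ may be any unit vector. At a given point we put $\zeta=\nabla u$ and complete $e_1$ to an orthonormal frame. We denote by $H'=(H_{ij})_{i,j\ge2}$ the part of the Hessian transversal to the motion, and we set
$$
y:=\tr H',\qquad Y:=y-\nabla V\cdot\zeta,\qquad\theta_\lambda:=\frac{(m-1)^2(1+\lambda)^2}{4m\lambda}-(m-1).
$$

\begin{lemma}\label{lem:squares}
If $\sigma>0$ and $\lambda>0$, then
\begin{align}
\frac{\B[u]}\sigma={}&m\lambda\Big(H_{11}+\frac{(m-1)(1+\lambda)}{2m\lambda}\,Y\Big)^2+(1+\lambda)\sum_{j\ge2}H_{1j}^2+\Big|H'-\frac y{d-1}\Id\Big|^2\label{eq:squares}\\
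&+\frac{y^2}{d-1}+\Ric_V(\zeta,\zeta)-\theta_\lambda Y^2 .\label{eq:rest}
\end{align}
\end{lemma}

\begin{proof}
In the chosen frame $Lu=H_{11}+Y$ and $\dv_V\xi=\sigma(\lambda H_{11}+Y)$, while
$$
\tr(HSH)=\sigma\Big(\lambda H_{11}^2+(1+\lambda)\sum_{j\ge2}H_{1j}^2+|H'|^2\Big).
$$
We split $|H'|^2$ into its trace and traceless parts, and complete the square in
$$
\lambda H_{11}^2+(m-1)(H_{11}+Y)(\lambda H_{11}+Y)=m\lambda H_{11}^2+(m-1)(1+\lambda)H_{11}Y+(m-1)Y^2 .
$$
This gives the stated formula.
\end{proof}

For $h=\frac1q|\zeta|^q$ we have $\lambda=q-1=\frac1{p-1}$, so $\frac{(1+\lambda)^2}{\lambda}=\frac{p^2}{p-1}$ and $\theta_\lambda$ is the number $\theta$ of \eqref{eq:theta}. The function $\lambda\mapsto\theta_\lambda$ is convex and attains its minimum at $\lambda=1$. Therefore
\begin{equation}\label{eq:monotone}
-1<\frac1m-1=\theta_1\le\theta_\lambda\le\theta\qquad\text{for all $\lambda$ between $1$ and $q-1$.}
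\end{equation}
In particular $N=1+1/\theta$ lies in the range stated in Theorem \ref{thm:manifold}. We now identify the sign of \eqref{eq:rest}.

\begin{lemma}\label{lem:CD}
Let $\theta$ and $N$ be given by \eqref{eq:theta}. Then $\CD(0,N)$ holds if and only if
\begin{equation}\label{eq:C}
\frac{y^2}{d-1}+\Ric_V(\zeta,\zeta)-\theta\,(y-\nabla V\cdot\zeta)^2\ge0\qquad\text{for all }y\in\R,\ \zeta\in TM .
\end{equation}
On $\R^d$ or on a flat torus, with $V=0$, this is equivalent to \eqref{eq:range}.
\end{lemma}

\begin{proof}
If $(d-1)\theta>1$, that is $1<N<d$, then \eqref{eq:C} fails at $\zeta=0$. If $(d-1)\theta=1$, that is $N=d$, the expression is affine in $y$. It is then nonnegative exactly when $\nabla V=0$ and $\Ric\ge0$. If $(d-1)\theta<1$, that is $N<0$ or $N>d$, its minimum over $y$ is
$$
\Ric_V(\zeta,\zeta)-\frac{\theta}{1-(d-1)\theta}(\nabla V\cdot\zeta)^2=\Ric_V(\zeta,\zeta)-\frac{(\nabla V\cdot\zeta)^2}{N-d}.
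$$
This proves the first claim. In the flat case \eqref{eq:C} reduces to $(d-1)\theta\le1$. Since
$$4m(p-1)\,\theta=(m-1)^2(p-2)^2-4(p-1)(m-1),$$
this means $(d-1)(m-1)^2(p-2)^2\le4(p-1)(1+d(m-1))$. Dividing by $p^2$ gives \eqref{eq:range}.
\end{proof}

Case (E) reduces to a matrix inequality.

\begin{lemma}\label{lem:matrix}
Let $S$ be a positive definite symmetric $d\times d$ matrix. The inequality
$$
\tr(HSH)+(m-1)\tr(H)\tr(SH)\ge0
$$
holds for all symmetric $H$ if and only if $|m-1|\sqrt{\tr (S)\tr (S^{-1})}\le2+d(m-1)$.
\end{lemma}

\begin{proof}
We may assume $S=\mathrm{diag}(s_1,\dots,s_d)$. The off-diagonal entries of $H$ only add nonnegative terms, so it is enough to consider diagonal $H$. Put $w_i=\sqrt{s_i}\,H_{ii}$, $a_i=\sqrt{s_i}$ and $b_i=1/\sqrt{s_i}$. The expression becomes $|w|^2+(m-1)(a\cdot w)(b\cdot w)$. As $d\ge2$, the extreme values of $(a\cdot w)(b\cdot w)$ on the unit sphere are $\frac12(a\cdot b\pm|a||b|)$. We conclude by noting that $a\cdot b=d$, $|a|^2=\tr (S)$ and $|b|^2=\tr (S^{-1})$.
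\end{proof}

\section{Contractivity on closed manifolds}\label{sec:contr}

In this section $M$ is closed. We first replace the geodesic by a smooth positive curve with almost the same action.

\begin{lemma}\label{lem:smooth}
Let $h$ be regular, let $f,g$ be probability densities, and let $\eta>0$. There are probability densities $\rho_s>0$ and vector fields $b_s$, both smooth on $[0,1]\times M$, such that $\partial_s\rho+\dv_V(\rho b)=0$ and
$$
\|\rho_0-f\|_{L^1}+\|\rho_1-g\|_{L^1}\le\eta,\qquad\int_0^1\!\!\int\ell(b)\,\rho\;ds\le\T_c(f,g)+\eta .
$$
\end{lemma}

\begin{proof}
Draw $(x,y)$ from an optimal coupling, choose measurably a minimizer $v$ in the definition of $c(x,y)$, and set $\gamma_s=\exp_x(sv)$. The vectors $v$ are uniformly bounded, because $c$ is bounded and $\ell$ is coercive. Moreover $\mathbb E\,\ell(\dot\gamma_s)=\T_c(f,g)$ for every $s$.

Embed $M$ in some $\R^k$ and let $\pi$ be the nearest point projection of a tubular neighborhood onto $M$. For small $z\in\R^k$ the maps $\Phi_z(x):=\pi(x+z)$ are diffeomorphisms of $M$, and they tend to the identity in $C^1$ as $z\to0$. Let $Z$ be independent of $\gamma$, with a smooth density supported in $\{|z|\le\delta\}$. Define a random curve $\tilde\gamma$ by a further independent choice. With probability $1-\delta$ it is $\Phi_Z\circ\gamma$. With probability $\delta$ it is constant, at a point with law $\mu/\mu(M)$. Let $\rho_s$ be the density of $\tilde\gamma_s$, and let $b_s(x):=\mathbb E[\,\dot{\tilde\gamma}_s\mid\tilde\gamma_s=x\,]$. Differentiating $\mathbb E\,\phi(\tilde\gamma_s)$ for smooth $\phi$ gives the continuity equation.

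The map $(x,z)\mapsto(x,\Phi_z(x))$ is a submersion. Integration along its fibres gives smooth kernels $K_0\ge0$ and $K_1$ on $M\times M$ such that
$$
\rho_s(x)=\frac{\delta}{\mu(M)}+(1-\delta)\,\mathbb E\,K_0(\gamma_s,x),\qquad\rho_s(x)\,b_s(x)=(1-\delta)\,\mathbb E\big[K_1(\gamma_s,x)\,\dot\gamma_s\big].
$$
Hence $\rho$ is positive, and $\rho$, $b$ are smooth. By Jensen's inequality $\int\ell(b_s)\rho_s\le\mathbb E\,\ell(\dot{\tilde\gamma}_s)$, and the right hand side tends to $\T_c(f,g)$ as $\delta\to0$, uniformly in $s$. Finally, the images of $f$ and $g$ under $\Phi_z$ tend to $f$ and $g$ in $L^1$ as $z\to0$. It suffices to take $\delta$ small.
\end{proof}

\begin{proposition}\label{prop:contr}
Let $h$ be regular, and assume that $\B[u]\ge0$ for all $u\in C^\infty(M)$. Then \eqref{PMEM} contracts $\T_c$.
\end{proposition}

\begin{proof}
Take $(\rho_s,b_s)$ from Lemma \ref{lem:smooth}, and let $\rho=\rho_{s,t}$ be the solution of \eqref{PMEM} with datum $\rho_s$. By (F1) it is positive and smooth in $(s,t,x)$, and $\int\partial_s\rho=0$.

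\textit{Step 1.} For each $(s,t)$ consider the dual problem
$$
\mathcal A(s,t):=\max\Big\{\int u\,\partial_s\rho-\int h(\nabla u)\,\rho\ :\ u\in H^1(M),\ \int u=0\Big\}.
$$
The functional is strictly concave and tends to $-\infty$ with $\|u\|_{H^1}$. It therefore has a unique maximizer $u$, which is characterized by
\begin{equation}\label{eq:EL}
\partial_s\rho+\dv_V(\rho\,\xi)=0,\qquad\xi=\nabla h(\nabla u).
\end{equation}
This equation is uniformly elliptic with smooth data, so $u$ is smooth in $x$ \cite{LU}. Its linearization $w\mapsto\dv_V(\rho S\nabla w)$ is an isomorphism between the mean zero subspaces of $C^{j+2,\alpha}$ and $C^{j,\alpha}$, for all $j\geq0$ and $0<\alpha<1$. By the implicit function theorem, $u$ is smooth in $(s,t,x)$.

\textit{Step 2.} By \eqref{eq:EL},
$$\mathcal A=\int\big(\xi\cdot\nabla u-h(\nabla u)\big)\rho=\int\ell(\xi)\,\rho .$$
For fixed $t$, the flow of $\xi$ in the variable $s$ transports $\rho_{0,t}$ to $\rho_{1,t}$. Thus \eqref{eq:jensen} gives
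$$
\T_c(\rho_{0,t},\rho_{1,t})\le\int_0^1\mathcal A(s,t)\,ds .
$$
At $t=0$ we may also use the continuity equation with $b$, and Young's inequality gives
$$
\mathcal A(s,0)=\int\big(b_s\cdot\nabla u-h(\nabla u)\big)\rho_s\le\int\ell(b_s)\,\rho_s .
$$

\textit{Step 3.} We differentiate $\mathcal A$ in $t$. The terms containing $\partial_tu$ cancel by \eqref{eq:EL}. Since $L$ is symmetric, Lemma \ref{lem:identity} with $U=M$ yields
$$
\partial_t\mathcal A=\int u\,L\,\partial_s(\rho^m)-\int h(\nabla u)\,L\rho^m=-\int\rho^m\,\B[u]\le0 .
$$
Together with Step 2 this shows $\T_c(\rho_{0,t},\rho_{1,t})\le\T_c(f,g)+\eta$. As $\eta\to0$, the densities $\rho_{0,t}$ and $\rho_{1,t}$ tend to $f_t$ and $g_t$ in $L^1$ by (F1). The result follows because $c$ is bounded and continuous.
\end{proof}

To reach $W_p$ we regularize $\frac1q|\zeta|^q$ without making its Hessian more anisotropic.

\begin{proof}[Proof of Theorem \ref{thm:manifold}: sufficiency]
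Assume $\CD(0,N)$. For $0<\varepsilon<1$ let
$$
h_\varepsilon(\zeta):=\int_0^{|\zeta|}r\,\sigma_\varepsilon(r)\,dr,\qquad\sigma_\varepsilon(r):=\Big(\frac{\varepsilon+r^2}{1+\varepsilon r^2}\Big)^{\frac{q-2}2}.
$$
The function $\sigma_\varepsilon$ lies between two positive constants, and
$$
\lambda_\varepsilon(r)=1+(q-2)\Big(\frac{r^2}{\varepsilon+r^2}-\frac{\varepsilon r^2}{1+\varepsilon r^2}\Big)
$$
lies between $1$ and $q-1$. So $h_\varepsilon$ is regular. By \eqref{eq:monotone} and Lemma \ref{lem:CD}, the expression \eqref{eq:rest} is nonnegative. Lemma \ref{lem:squares} then gives $\B\ge0$ for $h_\varepsilon$, and by Proposition \ref{prop:contr} the corresponding cost is contracted.

The radial derivative of the Legendre transform $\ell_\varepsilon$ is the inverse of the increasing function $r\mapsto r\sigma_\varepsilon(r)$, which converges pointwise to $r^{q-1}$. Hence $\ell_\varepsilon(v)\to\frac1p|v|^p$ locally uniformly. The costs therefore converge to $\frac1p\dist^p$ uniformly on $M\times M$, and $W_p$ is contracted.
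\end{proof}

\section{Failure of contractivity}\label{sec:fail}

The constructions of this section apply both to closed manifolds and to $\R^d$. We call a compactly supported probability density a \emph{bump} if all its positive powers are smooth. Every nonempty open set contains the support of a bump, and the image of a bump under a diffeomorphism is a bump. We say that the equation \emph{expands} $\T_c$ if there are bumps $f,g$ such that $\T_c(f_t,g_t)>\T_c(f,g)$ for all small $t>0$.

The first lemma shows that locally defined dual potentials suffice to detect expansion.

\begin{lemma}\label{lem:test}
Let $c:M\times M\to[0,\infty]$ be a Borel cost and let $U\subset M$ be open. Let $\phi,\psi\in C^\infty(U)$ satisfy $\psi(y)-\phi(x)\le c(x,y)$ on $U\times U$. If $f,g$ are bumps supported in $U$ with
$$
\T_c(f,g)\le\int\psi g-\int\phi f\qquad\text{and}\qquad\int g^mL\psi-\int f^mL\phi>0,
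$$
then $\T_c(f_t,g_t)>\T_c(f,g)$ for all small $t>0$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ near the supports of $f$ and $g$. Let $R$ be the maximum of $|\phi|+|\psi|$ on the support of $\chi$, and set
$$
\tilde\phi:=\chi\phi+(1-\chi)R,\qquad\tilde\psi:=\chi\psi-(1-\chi)R .
$$
If $x$ and $y$ both lie in the support of $\chi$, then $\tilde\psi(y)-\tilde\phi(x)\le\psi(y)-\phi(x)\le c(x,y)$. Otherwise $\tilde\psi(y)-\tilde\phi(x)\le0\le c(x,y)$. Consequently
$$
\T_c(f_t,g_t)\ge\int\tilde\psi\,g_t-\int\tilde\phi\,f_t\qquad\text{for all }t\ge0 .
$$
At $t=0$ the right hand side is at least $\T_c(f,g)$, and by (F3) its derivative there is positive.
\end{proof}

We now carry out the computation of Section \ref{sec:diss} on a geodesic that is smooth by construction.

\begin{proposition}\label{prop:expand}
Let $U$ be a strongly convex geodesic ball in case (R), or $U=M=\R^d$ in case (E). Let $u$ be a smooth solution of $\partial_su+h(\nabla u)=0$ on $[0,a]\times U$, with $h$ smooth near the values of $\nabla u$. Denote by $X_s$ the flow of $\xi_s=\nabla h(\nabla u_s)$. Suppose that for some $x_0\in U$,
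$$
X_s(x_0)\in U\quad\text{and}\quad\B[u_s]\big(X_s(x_0)\big)<0\qquad\text{for all }0\le s\le a .
$$
Then the equation expands $\T_{c_a}$.
\end{proposition}

\begin{proof}
The hypothesis also holds for all starting points near $x_0$. Let $f$ be a bump supported among these points, let $\rho_s$ be its image under $X_s$, and put $g=\rho_a$. Along any curve in $U$,
$$
\frac d{ds}u_s(\gamma_s)=\dot\gamma_s\cdot\nabla u_s-h(\nabla u_s)\le\ell(\dot\gamma_s),
$$
with equality if $\dot\gamma_s=\xi_s(\gamma_s)$. Applied to minimizing geodesics, this gives $u_a(y)-u_0(x)\le c_a(x,y)$ on $U\times U$. Applied to the trajectories $X_s(x)$, together with \eqref{eq:jensen}, it gives $\T_{c_a}(f,g)\le\int u_ag-\int u_0f$. Finally, by the Hamilton--Jacobi equation and Lemma \ref{lem:identity},
$$
\int g^mLu_a-\int f^mLu_0=\int_0^a\frac d{ds}\int\rho_s^m\,Lu_s\;ds=-\int_0^a\!\!\int\rho_s^m\,\B[u_s]\;ds>0 .
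$$
We conclude by Lemma \ref{lem:test}.
\end{proof}

The next statement contains the remaining assertions of Theorem \ref{thm:manifold}.

\begin{proposition}\label{prop:necessity}
The equation expands $W_p$ in each of the following cases:
\begin{itemize}
\item[$(i)$] $1<p<\infty$ and \eqref{eq:C} fails;
\item[$(ii)$] $p\in\{1,\infty\}$ and $m\ne1$.
\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ Let \eqref{eq:C} fail for some $y\in\R$ and $\zeta\in T_{x_0}M$. By continuity we may assume $\zeta\ne0$. Take $h=\frac1q|\cdot|^q$, so that $\lambda=q-1$. Choose a smooth $u_0$ with $\nabla u_0(x_0)=\zeta$ and, in the frame of Section \ref{sec:sign},
$$
D^2u_0(x_0)=\mathrm{diag}\Big(-\frac{(m-1)(1+\lambda)}{2m\lambda}\,(y-\nabla V\cdot\zeta),\ \frac y{d-1},\ \dots,\ \frac y{d-1}\Big).
$$
All three terms on the right of \eqref{eq:squares} vanish, so $\B[u_0](x_0)<0$ by Lemma \ref{lem:squares}. Since $\zeta\neq0$, the method of characteristics gives a smooth solution of $\partial_su+h(\nabla u)=0$ near $(0,x_0)$, with datum $u_0$ and $\nabla u\ne0$. Proposition \ref{prop:expand} applies on a small ball $U$ around $x_0$, once $a$ is small. As $c_a$ is a multiple of $\dist^p$, the equation expands $W_p$.

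$(ii)$ Let $(r,\omega)$ be geodesic polar coordinates around some point. We have $Lr=\frac{d-1}r+O(1)$. So we can fix $\delta>0$ such that $3\delta$ is less than the injectivity radius and $Lr>0$ in $U:=\{0<r<3\delta\}$. Fix $x_0$ with $r(x_0)=\delta$. For $k>0$ define, near $x_0$,
$$
T(r,\omega):=\big(2\delta+k(r-\delta),\,\omega\big).
$$
This local diffeomorphism moves points outward along rays, and $T(x_0)$ does not depend on $k$. Let $J$ be its Jacobian with respect to $\mu$. The density of $\mu$ in polar coordinates has logarithmic radial derivative $Lr>0$. Hence $J(x_0)=kJ_0$, where $J_0>1$ does not depend on $k$. If $f$ is a bump supported near $x_0$ and $g$ is its image under $T$, then $g\circ T=f/J$, and
\begin{equation}\label{eq:bracket}
\int g^mL\psi-\int f^mL\phi=\int f^m\Big[J^{1-m}\,(L\psi)\circ T-L\phi\Big].
\end{equation}
This is positive if the bracket is positive at $x_0$ and the support of $f$ is close enough to $x_0$.

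For $p=1$ take $c=\dist$ and $\phi=\psi=r$. Then $\psi(y)-\phi(x)\le c(x,y)$, with equality when $y=T(x)$. Since $m\ne1$, we can choose $k$ so that $(kJ_0)^{1-m}$ is as large as we wish. The bracket in \eqref{eq:bracket} is then positive at $x_0$, and Lemma \ref{lem:test} applies.

For $p=\infty$ take $k=1$, so that $W_\infty(f,g)\le\delta$. Let $c=0$ on $\{\dist\le\delta\}$ and $c=\infty$ elsewhere. Take $\phi=G(r)$ and $\psi=G(r-\delta)$, with $G$ smooth and increasing on $\R$, and $G'(\delta)=1$. Again $\psi(y)-\phi(x)\le c(x,y)$, with equality when $y=T(x)$. At $x_0$ the bracket in \eqref{eq:bracket} equals
$$
(J_0^{1-m}-1)\,G''(\delta)+J_0^{1-m}\,Lr(T(x_0))-Lr(x_0).
$$
As $J_0^{1-m}\ne1$, this is positive for a suitable choice of $G''(\delta)$. By Lemma \ref{lem:test}, $\T_c(f_t,g_t)>0$ for small $t>0$, which means that $W_\infty(f_t,g_t)>\delta$.
\end{proof}

In view of Lemma \ref{lem:CD}, the proof of Theorem \ref{thm:manifold} is complete.

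\section{Proof of Theorems \ref{thm:euclid} and \ref{thm:cost}}\label{sec:euclid}

We obtain contraction on $\R^d$ from contraction on the flat tori $\mathbb T_R:=\R^d/(2R\,\mathbb Z^d)$.

\begin{lemma}\label{lem:torus}
Let $\ell:\R^d\to[0,\infty)$ be continuous and tend to infinity at infinity. Set $c(x,y)=\ell(y-x)$ and $c^R(x,y)=\min_{j\in\mathbb Z^d}\ell(y-x+2Rj)$. If the equation on $\mathbb T_R$ contracts $\T_{c^R}$ for every $R$, then \eqref{PME} contracts $\T_c$.
\end{lemma}

\begin{proof}
Assume first that $f,g\in C_c^\infty$, and let the cube $Q_R=(-R,R)^d$ contain their supports. Let $f^R$ be the periodic extension of $f$, and $f^R_t$ the corresponding solution on $\mathbb T_R$. For $\delta>0$ the solution with datum $f^R+\delta$ is bounded, smooth and positive, so it lies above $f_t$ by (F2). Letting $\delta\to0$ we get $f_t\le f_t^R$. Conservation of mass on both spaces now gives
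$$
\big\|f_t^R\,\mathbf 1_{Q_R}-f_t\big\|_{L^1(\R^d)}=2\int_{\R^d\setminus Q_R}f_t\ \longrightarrow\ 0\qquad\text{as }R\to\infty,
$$
and the same holds for $g$.

Let $\Pi_R$ be an optimal coupling of $f_t^R$ and $g_t^R$, viewed as a measure on $Q_R\times Q_R$. By hypothesis,
$$
\iint c^R\,d\Pi_R\le\T_{c^R}(f^R,g^R)\le\T_c(f,g).
$$
The marginals of $\Pi_R$ converge in $L^1$, so a subsequence converges weakly to some $\Pi\in\Gamma(f_t,g_t)$. On any bounded set $c^R=c$ for large $R$. Hence $\iint\chi\,c\,d\Pi\le\T_c(f,g)$ for every continuous, compactly supported $0\le\chi\le1$. This yields $\T_c(f_t,g_t)\le\T_c(f,g)$.

Now let $f,g$ be arbitrary, with $\T_c(f,g)<\infty$. Restrict an optimal coupling to the set where $|x|,|y|,f(x),g(y)\le n$, and normalize it. Then average it over the translations $(x,y)\mapsto(x+z,y+z)$ against a mollifier of width $1/n$, which does not change its cost. The marginals $f^n,g^n$ of the result belong to $C_c^\infty$, converge to $f,g$ in $L^1$, and satisfy $\limsup_n\T_c(f^n,g^n)\le\T_c(f,g)$. We conclude by (F2) and the lower semicontinuity of $\T_c$.
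\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euclid}]
Let $1<p<\infty$. If \eqref{eq:range} holds, every flat torus satisfies $\CD(0,N)$ by Lemma \ref{lem:CD}. Theorem \ref{thm:manifold} and Lemma \ref{lem:torus} then show that \eqref{PME} contracts $W_p$. If \eqref{eq:range} fails, so does \eqref{eq:C}, and Proposition \ref{prop:necessity}$(i)$ provides $f$ and $g$.

For $p\in\{1,\infty\}$, condition \eqref{eq:range} means $m=1$. In that case contraction follows by adding the same Gaussian vector to both components of a coupling. If $m\ne1$ we apply Proposition \ref{prop:necessity}$(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cost}]
The Legendre transform $h$ of $\ell$ is a regular Hamiltonian of type (E), and $D^2h(\nabla\ell(z))=D^2\ell(z)^{-1}$. If \eqref{eq:cost} holds, then $\B\ge0$ by Lemma \ref{lem:matrix}. Proposition \ref{prop:contr} and Lemma \ref{lem:torus} give contraction.

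Suppose that \eqref{eq:cost} fails at $z$. Put $\zeta=\nabla\ell(z)$ and $S_0=D^2h(\zeta)$. By Lemma \ref{lem:matrix} there is a symmetric matrix $H_0$ with
$$
\kappa:=\tr(H_0S_0H_0)+(m-1)\tr(H_0)\tr(S_0H_0)<0 .
$$
Take $w\in C_c^\infty(\R^d)$ with $\nabla w(0)=0$ and $D^2w(0)=H_0$, and let $u_0(x)=\zeta\cdot x+\varepsilon w(x)$. For small $\varepsilon$, the maps $X_s(x)=x+s\nabla h(\nabla u_0(x))$ are diffeomorphisms of $\R^d$ for all $0\le s\le1$. The Hamilton--Jacobi equation therefore has a smooth solution on $[0,1]\times\R^d$, with $\nabla u_s\circ X_s=\nabla u_0$. Differentiating this relation at $x=0$ gives
$$
D^2u_s\big(X_s(0)\big)=\varepsilon H_0\,(\Id+s\varepsilon S_0H_0)^{-1}.
$$
Hence $\B[u_s](X_s(0))=\varepsilon^2\kappa+O(\varepsilon^3)$, uniformly in $s$. For small $\varepsilon$ this is negative, and Proposition \ref{prop:expand} with $a=1$ shows that $\T_c$ is not contracted.
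\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $g$ be a bump. For $R>0$ the function
\begin{equation}\label{eq:scaling}
g^{(R)}_t(x):=R^d\,g_{R^{1/\beta}t}(Rx)
\end{equation}
is again a solution, and this scaling leaves the Barenblatt solution unchanged. It is known that $\|g_\tau-B_\tau\|_{L^1}\to0$ as $\tau\to\infty$ when $m>1-\frac2d$ \cite{FK,Vaz03}. Thus $g_t^{(R)}\to B_t$ in $L^1$ as $R\to\infty$, while the support of $g^{(R)}_0$ shrinks to the origin. By lower semicontinuity and Theorem \ref{thm:euclid},
$$
W_p(f_t,B_t)\le\liminf_{R\to\infty}W_p\big(f,g_0^{(R)}\big)=\Big(\int|x|^pf\,dx\Big)^{1/p}.
$$
Since $W_p(\tilde f_t,B_1)=t^{-\beta}W_p(f_t,B_t)$, the corollary follows.
\end{proof}

{\bf Remark.} Suppose that \eqref{eq:range} fails. The scaling \eqref{eq:scaling} moves a fixed ratio $W_p(f_t,g_t)/W_p(f,g)>1$ to any positive time. So there is no estimate $W_p(f_t,g_t)\le e^{Ct}\,W_p(f,g)$ with $C$ independent of the data. We do not address for which such $p$ the flow is still Lipschitz with a constant larger than one.

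\end{document}
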